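\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\heading}[1]{\bigskip\noindent{\large\bf #1}\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Partial Differential Equations}/{\it \'Equations aux d\'eriv\'ees partielles}}

\bigskip
\noindent{\LARGE\bf Initial blow-up under degenerate absorption:\\[1mm] a short proof}

\medskip\noindent\hrulefill

\begin{quotation}\footnotesize
\noindent{\bf Abstract.} Let $u_\infty$ be the limit of the solutions of $\partial_tu-\Delta u+e^{-\omega(t)/t}u^q=0$, $q>1$, with initial data $k\delta_0$, $k\to\infty$. By a theorem of Shishkov and V\'eron, $u_\infty$ is singular only at $(0,0)$ when $\sqrt\omega$ satisfies Dini's condition, whereas it does not depend on $x$ when $\omega$ is constant. We prove the first assertion by iterating one Gaussian tail bound, and the second from Duhamel's formula. Neither energy estimates nor very singular solutions are needed. The proof also covers the absorption $h(t)e^u$, and a variant improves their result for porous media.
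\end{quotation}

\noindent{\large\bf Explosion initiale et absorption d\'eg\'en\'er\'ee: une preuve courte}

\begin{quotation}\footnotesize
\noindent{\bf R\'esum\'e.} Nous red\'emontrons un th\'eor\`eme de Shishkov et V\'eron sur la limite des solutions de $\partial_tu-\Delta u+e^{-\omega(t)/t}u^q=0$ issues de $k\delta_0$. Le noyau de la chaleur et le principe de comparaison suffisent. L'argument couvre aussi l'absorption $h(t)e^u$, et une variante am\'eliore leur r\'esultat pour les milieux poreux.
\end{quotation}

\noindent\hrulefill

\heading{Version fran\c caise abr\'eg\'ee}

Notons $u_\infty$ la limite des solutions de $\partial_tu-\Delta u+h(t)u^q=0$ issues de $k\delta_0$, et $U(t)$ la solution ind\'ependante de $x$ qui est infinie en $t=0$.

\smallskip\noindent{\bf Th\'eor\`eme 1.} {\it (I) Pour $h(t)=O(e^{-\sigma/t})$, $\sigma>0$, on a $u_\infty=U$. (II) Pour $h(t)=e^{-\omega(t)/t}$, avec $\omega$ croissante, minor\'ee sur $]0,1]$ par $ct^\alpha$ ($c>0$, $0\le\alpha<1$) et telle que $\int_0^1\sqrt{\omega(t)}\,dt/t<\infty$, la seule singularit\'e de $u_\infty$ est $(0,0)$.}

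\smallskip
Pour (I), on choisit $k=e^{b/t}$ dans la formule de Duhamel. Pour (II), la borne $U$ emp\^eche la chaleur d'avancer de plus de $C\sqrt{\omega(t)}$ entre les instants $t/2$ et $t$, \`a une erreur $t$ pr\`es. La condition de Dini rend ces d\'eplacements sommables.

\heading{Main results}

Throughout, $q>1$, the function $h>0$ is measurable and bounded on bounded subintervals of $(0,\infty)$, and $H(t)=\int_0^th(s)\,ds$. Solutions are continuous for $t>0$ and satisfy their equation in the sense of distributions. We denote by $u_k$ the fundamental solution of
\begin{equation}\label{pow}
\partial_tu-\Delta u+h(t)u^q=0\quad\text{in }\R^N\times(0,\infty),
\end{equation}
that is, the one with initial value $k\delta_0$. It increases with $k$ and stays below the flat solution
\[
U(t)=\big((q-1)H(t)\big)^{-1/(q-1)},
\]
so $u_\infty=\lim_{k\to\infty}u_k$ is again a solution. Following \cite{SV1}, we call the initial blow-up

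\smallskip
\noindent(i) {\it complete} if $u_\infty=U$;

\noindent(ii) {\it single-point} if $u_\infty$ is singular at $(0,0)$ and $u_\infty(x,t)\to0$ as $t\to0$ for each $x\ne0$.

\smallskip
Our purpose is to give an elementary proof of the main theorem of Shishkov and V\'eron \cite{SV1}.

\begin{theorem}\label{t1}
(I) Let $h(t)=O(e^{-\sigma/t})$ as $t\to0$, with $\sigma>0$. Then the blow-up is complete.

\noindent(II) Let $h(t)=e^{-\omega(t)/t}$ with $\omega$ nondecreasing. Suppose that $\omega(t)\ge ct^\alpha$ on $(0,1]$ for some $c>0$ and $\alpha\in[0,1)$, and that
\begin{equation}\label{dini}
\int_0^1\frac{\sqrt{\omega(t)}}{t}\,dt<\infty .
\end{equation}
Then the blow-up is single-point. Moreover, there is a constant $A$ such that
\[
u_\infty(x,t)\le 2t\qquad\text{if }\ 0<t\le\tfrac12\ \text{ and }\ |x|>A\int_0^{2t}\frac{\sqrt{\omega(s)}}{s}\,ds .
\]
\end{theorem}

The same proof gives their second theorem, on the equation
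\begin{equation}\label{exp}
\partial_tu-\Delta u+h(t)e^u=0\quad\text{in }\R^N\times(0,\infty),
\end{equation}
for which the flat solution is $U(t)=-\ln H(t)$.

\begin{theorem}\label{t2}
(I) If $h(t)=O(e^{-e^{\sigma/t}})$ as $t\to0$, with $\sigma>0$, the blow-up for \eqref{exp} is complete.

\noindent(II) If $h(t)=e^{-e^{\omega(t)/t}}$ with $\omega$ as in Theorem \ref{t1}(II), it is single-point.
\end{theorem}

Their third theorem concerns
\begin{equation}\label{pme}
\partial_tu-\Delta u^m+h(t)u^q=0\quad\text{in }\R^N\times(0,\infty),
\end{equation}
which has the same flat solution as \eqref{pow}. As in \cite{SV1}, we assume $\int_0^1h(t)t^{-N\beta(q-1)}dt<\infty$, where $\beta=1/(N(m-1)+2)$, so that the $u_k$ exist.

\begin{theorem}\label{t3}
Let $q>m>1$. (I) If $h(t)=O(t^{(q-m)/(m-1)})$ as $t\to0$, the blow-up for \eqref{pme} is complete.

\noindent(II) It is single-point if $h(t)=t^{(q-m)/(m-1)}/\omega(t)$, with $\omega>0$ nondecreasing and
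\[
\int_0^1\frac{\omega(t)^\theta}{t}\,dt<\infty,\qquad \theta=\frac{m-1}{2(q-1)} .
\]
\end{theorem}

In \cite{SV1} the exponent is $2(m+1)\theta/(N(m-1)+2(m+1))$, which is smaller than $\theta$. Since $\omega$ is bounded on $(0,1]$, the hypothesis made there implies ours.

\bigskip
\noindent{\it Proofs of Theorems \ref{t1} and \ref{t2}.} Write $f(u)$ for $(u^+)^q$ or $e^u$, and let $E(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. In all four cases, $h(t)f(kE(0,t))$ and $h(t)f'(kE(0,t))$ are bounded near $t=0$ for every $k$. Thus $u_k$ is obtained by Picard iteration from Duhamel's formula
\[
u_k(\cdot,t)=kE(\cdot,t)-\int_0^th(s)\,E(\cdot,t-s)*f(u_k(\cdot,s))\,ds .
\]
As $f$ is nonnegative and nondecreasing, this formula gives
\begin{equation}\label{duh}
kE(x,t)-\int_0^th(s)f\big(kE(0,s)\big)\,ds\ \le\ u_k(x,t)\ \le\ kE(x,t).
\end{equation}
Our only other tool is the comparison principle for \eqref{pow}, \eqref{exp} and the heat equation: a bounded subsolution and a bounded supersolution on $\R^N\times[s,T]$ which are ordered at time $s$ remain ordered. It yields the monotonicity in $k$ and the bound $u_k\le U$ recalled above. Since $u_1\le u_\infty\le U$, it applies to $u_\infty$ whenever $s>0$.

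\smallskip
Theorem \ref{t1}(I) goes back to Marcus and V\'eron \cite{MV}; see also \cite[\S2]{SV2}. Their proof, like that of Theorem \ref{t2}(I) in \cite{SV1}, uses the very singular solutions of auxiliary equations and their asymptotics \cite{BPT}. We replace these by a choice of $k$ in \eqref{duh}, and keep their concluding translation argument.

\begin{lemma}\label{l1}
If $h(t)f\big(e^{b/t}E(0,t)\big)$ is bounded near $t=0$ for some $b>0$, then $u_\infty=U$.
\end{lemma}

\begin{proof}
Take $k=e^{b/t}$ in \eqref{duh}. Since $k\le e^{b/s}$ for $s\le t$, the integrand is bounded by a constant $C$ independent of $t$. Hence, for small $t$,
\begin{equation}\label{low}
u_\infty(x,t)\ge e^{b/t}E(x,t)-Ct\qquad\forall x\in\R^N .
\end{equation}
Now fix $k$, $\varepsilon>0$ and $|y|<\sqrt b$, and let $t$ be small. For $|x|\le\sqrt b$ we have $e^{b/t}E(x,t)\ge e^{3b/4t}E(0,t)\ge kE(x-y,t)$. For $|x|\ge\sqrt b$ we have $kE(x-y,t)\le\varepsilon$. By \eqref{duh} and \eqref{low}, therefore,
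\[
u_k(x-y,t)\le e^{b/t}E(x,t)+\varepsilon\le u_\infty(x,t)+2\varepsilon\qquad\forall x\in\R^N .
\]
Because $u_\infty+2\varepsilon$ is a supersolution, the inequality between the outer terms persists for all $t>0$. Letting $\varepsilon\to0$ and $k\to\infty$, we find $u_\infty(x',t)\le u_\infty(x,t)$ whenever $|x-x'|<\sqrt b$. The roles of $x$ and $x'$ are symmetric, so $u_\infty$ does not depend on $x$. It then solves $z'+h(t)f(z)=0$, with $z(0^+)=\infty$ by \eqref{low}. Thus $u_\infty=U$.
\end{proof}

The lemma gives Theorem \ref{t1}(I) with $b=\sigma/(2q)$, and Theorem \ref{t2}(I) with $b=\sigma/2$.

\smallskip
Single-point blow-up is obtained in \cite{SV1,SV2} by an induction on local energy integrals, a method later adapted to elliptic equations in \cite{Sh}. We retain its idea of adding up displacements over a sequence of time scales, but read each displacement off the heat kernel. Similar chains of estimates occur in Domar's proof of the log log theorem \cite{D} and in Grigor'yan's uniqueness theorem for the heat equation \cite{G}.

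\begin{lemma}\label{l2}
Let $d$ be a positive function on $(0,1]$ such that
\begin{equation}\label{hyp}
2^{N/2}\,U(t/2)\,e^{-d(t)^2/4t}\le t\qquad\forall t\in(0,1].
\end{equation}
Then $u_\infty(x,t)\le2t$ for $0<t\le1$ and $|x|>R(t):=\sum_{j\ge0}d(2^{-j}t)$.
\end{lemma}

\begin{proof}
Fix $k$ and set $M(r,t)=\sup_{|x|\ge r}u_k^+(x,t)$ for $r>0$. As $u_k$ is a subsolution of the heat equation,
\[
u_k(x,t)\le\int_{\R^N}E(z,t/2)\,u_k(x-z,t/2)\,dz .
\]
Let $|x|\ge r+d(t)$. The region $|z|\le d(t)$ contributes at most $M(r,t/2)$. On the region $|z|>d(t)$ we use $u_k\le U$ and
\[
E(z,t/2)=2^{N/2}e^{-|z|^2/4t}E(z,t)\le2^{N/2}e^{-d(t)^2/4t}E(z,t).
\]
By \eqref{hyp}, this region contributes at most $t$. Thus
\[
M\big(r+d(t),\,t\big)\le M(r,t/2)+t .
\]
Iterating $n$ times, and using that $M$ is nonincreasing in $r$, we get
\[
M\big(r+R(t),\,t\big)\le M(r,2^{-n}t)+2t .
\]
Since $u_k\le kE$, the term $M(r,2^{-n}t)$ tends to $0$ as $n\to\infty$. Hence $u_k(x,t)\le2t$ for $|x|\ge r+R(t)$. As $r>0$ and $k$ are arbitrary, the lemma follows.
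\end{proof}

We now prove part (II) of both theorems. Let $0<t\le1$. For $s\in[t/4,t/2]$ we have $\omega(s)/s\le4\omega(t)/t$. Bounding $H(t/2)$ from below by the integral over this interval gives
\[
U(t/2)\le\Big(\frac{4\,e^{4\omega(t)/t}}{(q-1)t}\Big)^{1/(q-1)}\ \text{ for \eqref{pow}},\qquad
U(t/2)\le\ln\frac4t+e^{4\omega(t)/t}\ \text{ for \eqref{exp}} .
\]
Also $\omega(t)/t\ge ct^{\alpha-1}\ge c'(1+\ln(1/t))$ with $c'>0$. So in both cases $2^{N/2}U(t/2)/t\le e^{C\omega(t)/t}$ for some constant $C$, and \eqref{hyp} holds with $d=2\sqrt{C\omega}$. Since $d$ is nondecreasing, \eqref{dini} gives
\begin{equation}\label{sum}
R(t)\le\frac1{\ln2}\int_0^{2t}\frac{d(s)}{s}\,ds\longrightarrow0\qquad\text{as }t\to0 .
\end{equation}
With Lemma \ref{l2}, this is the upper bound stated in Theorem \ref{t1}(II). Finally, \eqref{duh} with $k=1$ gives $u_\infty\ge E-C't$ for $t\le1$. Consequently $u_\infty(x,t)\to0$ for $x\ne0$, while $u_\infty(0,t)\to\infty$. Theorems \ref{t1} and \ref{t2} are proved.\qed

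\bigskip
\noindent{\it Proof of Theorem \ref{t3}.} We use the standard theory of bounded nonnegative weak solutions, namely existence, continuity for $t>0$ and the comparison principle (see \cite{KP,V}). The role of $kE$ is played by the Barenblatt solution of mass $k$,
\[
B_k(x,t)=\Big(c_1\,\frac{(\rho_k(t)^2-|x|^2)^+}{t}\Big)^{1/(m-1)},\qquad\rho_k(t)=c_2\,(k^{m-1}t)^\beta,
\]
where $c_1,c_2>0$ depend only on $N$ and $m$. Recall that $u_k$ is the decreasing limit, as $\varepsilon\to0$, of the solutions of \eqref{pme} equal to $B_k$ at time $\varepsilon$. It is therefore even in $x$, and it is the largest nonnegative subsolution below $B_k$ on any time interval $(0,T]$.

\smallskip
(I) We use scaling, as in one of the proofs in \cite{SV2}. Choose $C$ so that $h\le h_0:=Ct^{(q-m)/(m-1)}$ on $(0,1]$. Let $v$ be the fundamental solution of mass $1$ for the coefficient $h_0$; it exists because $N\beta<1/(m-1)$. Pick $t_0>0$ and an open ball $D$ on which $v(\cdot,t_0)\ge c>0$. For $K>0$, the function $Kv(x,K^{m-1}t)$ solves the same equation as $v$ and lies below $B_K$. Hence it lies below $u_K$ for $t\le1$. Taking $K^{m-1}=t_0/t$, we obtain
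\[
u_\infty(x,t)\ge c\,(t_0/t)^{1/(m-1)}\qquad\forall (x,t)\in D\times(0,1].
\]
Fix $k$ and $y\in D$. As $t\to0$, the function $B_k(\cdot-y,t)$ is eventually supported in $D$, and its maximum is $o(t^{-1/(m-1)})$. So $u_k(x-y,t)\le u_\infty(x,t)$ for small $t$, and then for all $t$ by comparison. It follows that $u_\infty(x-y,t)\le u_\infty(x,t)$. Replacing $x$ by $y-x$ and using evenness gives the reverse inequality. Thus every $y\in D$ is a period of $u_\infty(\cdot,t)$, which must be constant. As in Lemma \ref{l1}, $u_\infty=U$.

\smallskip
(II) Fix $k$, and let $r(t)\le\rho_k(t)$ be the least radius outside which $u_k(\cdot,t)$ vanishes. For $\lambda>0$, $a\in\R$ and a unit vector $e$, the classical travelling wave
\[
W(x,s)=\Big(\frac{m-1}{m}\,\lambda\,(\lambda s+a-x\cdot e)^+\Big)^{1/(m-1)}
\]
solves $\partial_sW=\Delta W^m$. Choose $a$ so that $W(\cdot,t/2)=U(t/2)$ on the plane $x\cdot e=r(t/2)$. Then $u_k\le W$ at time $t/2$, and hence at time $t$, by comparison in a large ball. At time $t$ the front of $W$ is the plane
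\[
x\cdot e=r(t/2)+\frac P\lambda+\frac{\lambda t}2,\qquad P=\frac m{m-1}\,U(t/2)^{m-1}.
\]
Since $\omega$ is nondecreasing, $H(t/2)\ge c\,t^{(q-1)/(m-1)}/\omega(t)$, and so $Pt\le C\omega(t)^{2\theta}$. Taking $\lambda=\sqrt{2P/t}$ and letting $e$ vary, we get
\[
r(t)\le r(t/2)+\sqrt{2Pt}\le r(t/2)+C'\omega(t)^\theta,
\]
with $C'$ independent of $k$. We iterate this inequality. As $r(2^{-n}t)\le\rho_k(2^{-n}t)\to0$, we conclude that $u_\infty(x,t)=0$ for $|x|>C'\sum_{j\ge0}\omega(2^{-j}t)^\theta$. This radius tends to $0$ with $t$, as in \eqref{sum}. The origin is singular because $u_\infty\ge u_k$.\qed

\begin{thebibliography}{9}\small

\bibitem{BPT} H. Brezis, L. A. Peletier, D. Terman, A very singular solution of the heat equation with absorption, Arch. Rational Mech. Anal. 95 (1986) 185--209.

\bibitem{D} Y. Domar, On the existence of a largest subharmonic minorant of a given function, Ark. Mat. 3 (1957) 429--440.

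\bibitem{G} A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, Bull. Amer. Math. Soc. 36 (1999) 135--249.

\bibitem{KP} S. Kamin, L. A. Peletier, Source-type solutions of degenerate diffusion equations with absorption, Israel J. Math. 50 (1985) 219--230.

\bibitem{MV} M. Marcus, L. V\'eron, Initial trace of positive solutions to semilinear parabolic inequalities, Adv. Nonlinear Stud. 2 (2002) 395--436.

\bibitem{Sh} A. Shishkov, Large and very singular solutions to semilinear elliptic equations, arXiv:2108.09089.

\bibitem{SV1} A. Shishkov, L. V\'eron, Diffusion versus absorption in semilinear parabolic problems, C. R. Acad. Sci. Paris, Ser. I 342 (2006) 569--574; arXiv:0805.3659.

\bibitem{SV2} A. Shishkov, L. V\'eron, The balance between diffusion and absorption in semilinear parabolic equations, Rend. Lincei Mat. Appl. 18 (2007) 59--96; arXiv:0805.3789.

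\bibitem{V} J. L. V\'azquez, The Porous Medium Equation: Mathematical Theory, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
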